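\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of weak existence for degenerate McKean-Vlasov equations with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
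\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Pascucci, Rondelli and Veretennikov for degenerate McKean-Vlasov equations whose coefficients are only measurable in the non-degenerate variables. Instead of smoothing the coefficients, we delay the process and pass to the limit by Lusin's theorem. The continuity in the degenerate variables need not be uniform. We also recover the companion uniqueness theorem by a known entropy argument.
\end{abstract}

\section{Introduction}

This note concerns the McKean-Vlasov (MKV) equation
\begin{equation}\label{mkv}
 dX_t=B(t,X_t,\mu_{X_t})\,dt+\Sigma(t,X_t,\mu_{X_t})\,dW_t,\qquad t\in[0,T].
\end{equation}
Here $X_t$ takes values in $\R^N$ and has law $\mu_{X_t}$, and the Brownian motion $W$ has dimension $d\in\{0,\dots,N\}$. The noise acts on the last $d$ coordinates only. The model case, with $N=2d$, is the Langevin system
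\[
 dX_{0,t}=X_{1,t}\,dt,\qquad
 dX_{1,t}=B_1(t,X_t,\mu_{X_t})\,dt+\Sigma_1(t,X_t,\mu_{X_t})\,dW_t,
\]
in which the velocity is randomly forced and the position is not.

The study of \eqref{mkv} goes back to McKean \cite{McKean}. For ordinary It\^o equations, weak existence is due to Skorokhod \cite{Skorokhod} when the coefficients are continuous, and to Krylov \cite[Chap.~2, Sec.~6]{Krylov} when they are measurable and the noise is non-degenerate. Krylov's theorem was extended to MKV equations by Mishura and Veretennikov \cite{MV}; see also Mehri and Stannat \cite{MS}. Adapting a method of Nisio \cite{Nisio}, Veretennikov \cite{Ver} treated degenerate MKV equations with bounded coefficients. Pascucci, Rondelli and Veretennikov \cite{PRV} then obtained the general theorem that we reprove here. We work in their setting, with one hypothesis relaxed.

\begin{notation}
A point of $\R^N$ is written $x=(x_0,x_1)$, with \emph{degenerate} part $x_0\in\R^{N-d}$ and \emph{non-degenerate} part $x_1\in\R^d$. Processes are split in the same way, as in $X_t=(X_{0,t},X_{1,t})$, and so are the rows of $N\times d$ matrices. The Lebesgue measure of a set $G$ is $|G|$.
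\end{notation}

\begin{assumption}[\bf Structure]\label{H1}
There are Borel functions $b$ and $\sigma$ on $[0,T]\times\R^N\times\R^N$, with values in $\R^N$ and $\R^{N\times d}$, such that
\[
 B(t,x,\mu)=\int_{\R^N}b(t,x,y)\,\mu(dy),\qquad
 \Sigma(t,x,\mu)=\int_{\R^N}\sigma(t,x,y)\,\mu(dy).
\]
The first $N-d$ rows of $\sigma$ vanish. For some $\lambda>0$, the remaining block satisfies $\langle\sigma_1(t,x,y)\xi,\xi\rangle\ge\lambda|\xi|^2$ for all $t,x,y$ and all $\xi\in\R^d$.
\end{assumption}

The matrix $\sigma_1$ need not be symmetric. Integration in $y$ gives $\lambda|\xi|^2\le\langle\Sigma_1\xi,\xi\rangle\le|\xi|\,|\Sigma_1^*\xi|$, hence
\begin{equation}\label{ell}
 \Sigma_1\Sigma_1^*\ge\lambda^2I.
\end{equation}
In particular, $\Sigma_1$ has an inverse of operator norm at most $1/\lambda$.

\begin{assumption}[\bf Growth and partial continuity]\label{H2}
There is a constant $\mathbf c$ such that
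\[
 |b(t,x,y)|+|\sigma(t,x,y)|\le\mathbf c\,(1+|x|+|y|),\qquad t\in[0,T],\ x,y\in\R^N.
\]
For each fixed $(t,x_1,y_1)$, the functions $b$ and $\sigma$ are continuous in $(x_0,y_0)$.
\end{assumption}

\begin{definition}[\bf Weak solution]\label{def}
A weak solution of \eqref{mkv} consists of a filtered probability space, a $d$-dimensional Brownian motion $W$ on it, and a continuous adapted process $X$ such that $\int_0^T\EE[|X_t|]^2dt<\infty$ and the integral form of \eqref{mkv} holds almost surely.
\end{definition}

\begin{theorem}[\bf Existence]\label{t1}
Let Assumptions \ref{H1} and \ref{H2} hold, and let $\mu_0$ be a distribution on $\R^N$ with a finite moment of order $p>2$. Then \eqref{mkv} has a weak solution with $\mu_{X_0}=\mu_0$ such that, for all $s,t\in[0,T]$,
\begin{equation}\label{mom}
 \EE\Big[\sup_{r\le T}|X_r|^p\Big]\le C\big(1+\EE[|X_0|^p]\big),\qquad
 \EE\big[|X_t-X_s|^p\big]\le C\big(1+\EE[|X_0|^p]\big)|t-s|^{p/2}.
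\end{equation}
The constant $C$ depends only on $p$, $N$, $T$ and $\mathbf c$.
\end{theorem}

The case $p=4$ contains \cite[Theorem 1.6]{PRV}, where the continuity in Assumption \ref{H2} is also required to be uniform in $(t,x_1,y_1)$. That any $p>2$ suffices is observed in \cite[Remark 1.7]{PRV}.

The only earlier proof we know is that of \cite{PRV}, which refines \cite{Ver}. It mollifies the coefficients and solves the resulting Lipschitz MKV equations. It then freezes the degenerate component along a finite net of H\"older paths, extends Krylov's estimate to the limiting process, and proves the convergence of stochastic integrals driven by different Brownian motions. Our proof has none of these steps. It rests on two observations.
\begin{itemize}
\item If the process in the coefficients is delayed by $1/n$, the equation can be solved explicitly, however rough the coefficients are. The delayed process is a time shift of an It\^o process, so Krylov's estimate still applies to its non-degenerate component.
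\item By Lusin's theorem, the coefficients are continuous in \emph{all} variables once a small open set of points $(t,x_1,y_1)$ is removed. This set involves only the variables that Krylov's estimate controls. Since it is open, the estimate is needed only for the approximations and not for their limit.
\end{itemize}

The ingredients are classical, and our contribution is their combination. The delay scheme is Carath\'eodory's and was applied to SDEs by Bell and Mohammed \cite{BM}. The form of Lusin's theorem that we use is due to Scorza Dragoni \cite{SD}. Pairing Lusin's theorem with uniform absolute continuity is a familiar way to pass to the limit in a composition (cf.\ \cite[Sec.~9.9]{Bogachev}). The idea of applying Krylov's estimate to two independent copies is taken from \cite{MV,Ver,PRV}, and the limit is identified by the martingale method of \cite{SV}. Beyond standard stochastic calculus and weak convergence, we quote only Krylov's estimate for bounded coefficients (Theorem \ref{krylov} below), on which \cite{PRV} also relies.

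\medskip
The second result of \cite{PRV} concerns equations in which only $B_1$ depends on the law. It reduces uniqueness for \eqref{mkv} to uniqueness for the ordinary SDE
\begin{equation}\label{lin}
 d\hat X_t=B(t,\hat X_t,\mu_t)\,dt+\sigma(t,\hat X_t)\,dW_t,
\end{equation}
where $(\mu_t)_{t\in[0,T]}$ is a fixed \emph{flow}, that is, the family of marginal laws of a continuous process.

\begin{theorem}[\bf Uniqueness]\label{t2}
Let Assumption \ref{H1} hold, with $b_0$ and $\sigma$ independent of $y$ and
\begin{equation}\label{growth2}
 |b(t,x,y)|+|\sigma(t,x)|\le\mathbf c\,(1+|x|),\qquad t\in[0,T],\ x,y\in\R^N.
\end{equation}
Fix an initial law with finite second moment. If uniqueness in law (resp.\ pathwise uniqueness) holds for \eqref{lin} for every flow, then it holds for \eqref{mkv}.
\end{theorem}

This contains \cite[Theorem 1.8]{PRV}, where $\sigma$ is bounded and $\EE[e^{r|X_0|^2}]<\infty$ for some $r>0$. We include it for completeness and claim no novelty for the method. The proof is Lacker's argument by Pinsker's inequality \cite{Lacker}, preceded by the usual non-explosion test for a Girsanov density. Related results for unbounded drifts are in \cite{Han,MS,MV}.

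\medskip
Theorem \ref{t1} is proved in Section \ref{s2} and Theorem \ref{t2} in Section \ref{s3}. The value of $C$ may change between occurrences, but it never depends on the approximation index.

\section{Existence: proof of Theorem \ref{t1}}\label{s2}

\subsection{Step 1: the delayed equation}

Take a filtered probability space carrying a Brownian motion $W$ and an $\F_0$-measurable variable $\eta$ with law $\mu_0$. For $n\in\N$, define $X^n$ by
\begin{equation}\label{delay}
 X^n_t=\eta+\int_0^t\beta^n_s\,ds+\int_0^t\alpha^n_s\,dW_s,\qquad t\in[0,T],
\end{equation}
where
\begin{equation}\label{coef}
 \bar X^n_t:=X^n_{(t-1/n)^+},\qquad
 \beta^n_t:=B(t,\bar X^n_t,\mu_{\bar X^n_t}),\qquad
 \alpha^n_t:=\Sigma(t,\bar X^n_t,\mu_{\bar X^n_t}).
\end{equation}
This is an explicit recursion. Suppose $X^n$ has been constructed up to time $k/n$ as a continuous adapted process whose supremum is in $L^p$. Then \eqref{coef} defines $\beta^n$ and $\alpha^n$ up to time $(k+1)/n$. They are progressively measurable by Fubini's theorem, and
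\begin{equation}\label{growth}
 |\beta^n_t|+|\alpha^n_t|\le\mathbf c\,\big(1+|\bar X^n_t|+\EE[|\bar X^n_t|]\big).
\end{equation}
Thus \eqref{delay} extends $X^n$ up to time $(k+1)/n$, with the same properties.

Set $u(t):=\EE[\sup_{r\le t}|X^n_r|^p]<\infty$. By \eqref{growth} and the H\"older and Burkholder-Davis-Gundy inequalities,
\begin{equation}\label{bdg}
 \EE\Big[\sup_{s\le r\le t}|X^n_r-X^n_s|^p\Big]\le C(t-s)^{\frac p2-1}\int_s^t(1+u(r))\,dr,\qquad 0\le s<t\le T.
\end{equation}
With $s=0$, Gr\"onwall's lemma gives $u(T)\le C(1+\EE[|\eta|^p])$. Inserting this in \eqref{bdg}, we see that $X^n$ satisfies both bounds in \eqref{mom}, uniformly in $n$.

\subsection{Step 2: time spent in small sets}

In this step $d\ge1$. We use the following case of \cite[Chap.~2, Sec.~3, Theorem 4]{Krylov}.

\begin{theorem}[Krylov's estimate]\label{krylov}
Let $d\xi_t=g_t\,dt+a_t\,dw_t$ in $\R^k$, where $w$ is a $k$-dimensional Brownian motion and $\xi_0$ is $\F_0$-measurable. Suppose that $g$ and $a$ are progressively measurable, with $|g_t|+|a_t|\le K$ and $a_ta_t^*\ge\lambda^2I$. Then, for every Borel function $h\ge0$,
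\[
 \EE\Big[\int_0^Th(t,\xi_t)\,dt\Big]\le C(k,K,\lambda,T)\,\|h\|_{L^{k+1}([0,T]\times\R^k)}.
\]
\end{theorem}

\begin{lemma}\label{small}
Let $\bar Y^n$ be an independent copy of $\bar X^n$. For every $\delta>0$ there is $\e>0$ such that
\begin{equation}\label{occ}
 \int_0^T\PP\big((t,\bar X^n_{1,t},\bar Y^n_{1,t})\in G\big)\,dt\le\frac1n+\delta
\end{equation}
for all $n\in\N$ and all Borel sets $G\subseteq[0,T]\times\R^{2d}$ with $|G|<\e$.
\end{lemma}

\begin{proof}
The claim depends only on the law of $X^n$. We may therefore take a copy $(Y^n,W')$ of $(X^n,W)$ on the product space and let $\bar Y^n$ be the delayed version of $Y^n$. Then $\xi:=(X^n_{1,\cdot},Y^n_{1,\cdot})$ is an It\^o process in $\R^{2d}$ driven by $(W,W')$. Its diffusion matrix $a$ is block diagonal, so $aa^*\ge\lambda^2I$ by \eqref{ell}.

For $R>0$, let $\tau:=\inf\{t\in[0,T]:|X^n_t|+|Y^n_t|\ge R\}$, with $\inf\emptyset=\infty$. Step 1 gives $\PP(\tau<\infty)\le CR^{-p}$. By \eqref{growth} and Step 1, the coefficients of $\xi$ are bounded before time $\tau$ by a constant depending on $R$ but not on $n$. From time $\tau$ on, replace them by $0$ and $\lambda I$. The resulting process $\xi^R$ satisfies the hypotheses of Theorem \ref{krylov} and equals $\xi$ on $\{\tau=\infty\}$.

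The shifted set $G_n:=\{(s,z):s\ge0,\ (s+1/n,z)\in G\}$ has measure at most $|G|$. Since $(\bar X^n_{1,t},\bar Y^n_{1,t})=\xi_{t-1/n}$ for $t\ge1/n$, the left side of \eqref{occ} is at most
\[
 \frac1n+T\,\PP(\tau<\infty)+\EE\Big[\int_0^T\one_{G_n}(s,\xi^R_s)\,ds\Big]
 \le\frac1n+\frac C{R^p}+C_R\,|G|^{\frac1{2d+1}}.
\]
Choose first $R$ large and then $\e$ small.
\end{proof}

\subsection{Step 3: limiting process}

The $X^n$ have a common initial law and satisfy \eqref{mom} with $p/2>1$. By Kolmogorov's criterion, their laws are tight on $C([0,T];\R^N)$. From now on, $n$ runs along a subsequence for which these laws converge weakly. By Skorokhod's representation theorem, some probability space $(\Omega,\F,\PP)$ carries processes with the same laws, still denoted by $X^n$, that converge uniformly on $[0,T]$ to a continuous process $X$, almost surely. Then $\mu_{X_0}=\mu_0$, and $X$ satisfies \eqref{mom} by Fatou's lemma.

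On this space, define $\bar X^n$, $\beta^n$ and $\alpha^n$ by \eqref{coef}, and set
\[
 \beta_t:=B(t,X_t,\mu_{X_t}),\qquad\alpha_t:=\Sigma(t,X_t,\mu_{X_t}).
\]
The paths of $X$ are uniformly continuous, so $\bar X^n$ also converges uniformly to $X$, almost surely.

\subsection{Step 4: convergence of the coefficients}

Write $f:=(b,\sigma)$. The next lemma is the Scorza Dragoni form of Lusin's theorem; we recall its short proof.

\begin{lemma}\label{lusin}
For every $\e>0$ there is a relatively open set $G\subseteq[0,T]\times\R^{2d}$, with $|G|<\e$, such that the restriction of $f$ to the closed set $F:=\{(t,x,y):(t,x_1,y_1)\notin G\}$ is continuous.
\end{lemma}

\begin{proof}
Regard $f$ as a map $\hat f$ that sends $(t,x_1,y_1)$ to a continuous function of $(x_0,y_0)$. Under locally uniform convergence, these functions form a separable metrizable space whose Borel $\sigma$-algebra is generated by the evaluations. Hence $\hat f$ is Borel. Let $(V_k)_{k\ge1}$ be a base of that space. By regularity of Lebesgue measure, there are closed sets $H_k$ and open sets $O_k$ in $[0,T]\times\R^{2d}$ with
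\[
 H_k\subseteq\hat f^{-1}(V_k)\subseteq O_k,\qquad|O_k\setminus H_k|<2^{-k}\e.
\]
Put $G:=\bigcup_k(O_k\setminus H_k)$. Outside $G$, each $\hat f^{-1}(V_k)$ agrees with the open set $O_k$. So the restriction of $\hat f$ to the complement of $G$ is continuous. Since evaluation is jointly continuous, $f|_F$ is continuous.
\end{proof}

\begin{proposition}\label{conv}
We have $\beta^n\to\beta$ and $\alpha^n\to\alpha$ in $L^2(dt\otimes\PP)$.
\end{proposition}

\begin{proof}
On $[0,T]\times\Omega\times\Omega$, equipped with $m:=dt\otimes\PP\otimes\PP$, set
\[
 Z^n:=\big(t,\bar X^n_t(\omega),\bar X^n_t(\omega')\big),\qquad
 Z:=\big(t,X_t(\omega),X_t(\omega')\big),\qquad
 D^n:=f(Z^n)-f(Z).
\]
Then $Z^n\to Z$ $m$-almost everywhere, and
\[
 (\beta^n_t-\beta_t,\ \alpha^n_t-\alpha_t)(\omega)=\int_\Omega D^n(t,\omega,\omega')\,\PP(d\omega').
\]
By Jensen's inequality, it suffices to prove that $D^n\to0$ in $L^2(m)$. By linear growth and \eqref{mom}, the sequence $D^n$ is bounded in $L^p(m)$ with $p>2$. So convergence in measure is enough. For $d=0$ it is immediate, because $f(t,\cdot,\cdot)$ is then continuous.

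Let $d\ge1$ and $\delta>0$. Take $\e$ from Lemma \ref{small}, and then $G$ and $F$ from Lemma \ref{lusin}. We claim that
\[
 D^n\,\one_{\{Z^n\in F\}}\longrightarrow0\qquad m\text{-almost everywhere}.
\]
Indeed, fix a point at which $Z^n\to Z$. If $Z^n\in F$ for only finitely many $n$, there is nothing to prove. Otherwise $Z\in F$, because $F$ is closed, and $f(Z^n)\to f(Z)$ along those $n$, because $f|_F$ is continuous. This proves the claim. Dominated convergence and Lemma \ref{small} now give
\[
 \limsup_{n\to\infty}\int(1\wedge|D^n|)\,dm\le\limsup_{n\to\infty}m(Z^n\notin F)\le\delta.
\]
As $\delta$ is arbitrary, $D^n\to0$ in measure.
\end{proof}

\subsection{Step 5: SDE for the limit}

Set
\[
 M^n_t:=X^n_t-X^n_0-\int_0^t\beta^n_s\,ds,\qquad
 A^n_t:=M^n_t(M^n_t)^*-\int_0^t\alpha^n_s(\alpha^n_s)^*\,ds,
\]
and define $M$ and $A$ in the same way from $X$, $\beta$ and $\alpha$. The pair $L^n_t:=(M^n_t,A^n_t)$ is a Borel function of the path $X^n|_{[0,t]}$. On the space of Step 1 it is a martingale, by \eqref{delay}. Hence, for $s\le t$ and every bounded continuous function $\varphi$ on $C([0,s];\R^N)$,
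\begin{equation}\label{mart}
 \EE\big[(L^n_t-L^n_s)\,\varphi(X^n|_{[0,s]})\big]=0.
\end{equation}
This identity depends only on the law of $X^n$, so it also holds on the space of Step 3.

For each $t$, the variables $X^n_t$ converge almost surely to $X_t$ and are bounded in $L^p$, so they converge in $L^2$. By Proposition \ref{conv}, $M^n_t\to M_t$ in $L^2$ and $A^n_t\to A_t$ in $L^1$. Passing to the limit in \eqref{mart}, we find that the continuous processes $M$ and $A$ are martingales for the filtration generated by $X$, and hence for its usual augmentation. Thus $M$ has quadratic variation matrix $\int_0^t\alpha_s\alpha_s^*\,ds$.

The first $N-d$ rows of $\alpha$ vanish, so $M_{0,t}=0$ for all $t$. By \eqref{ell}, we may define
\[
 W_t:=\int_0^t\alpha_{1,s}^{-1}\,dM_{1,s}.
\]
This continuous local martingale has quadratic variation $tI$, so it is a $d$-dimensional Brownian motion by L\'evy's theorem. Moreover $M_{1,t}=\int_0^t\alpha_{1,s}\,dW_s$. Therefore
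\[
 X_t=X_0+\int_0^t\beta_s\,ds+\int_0^t\alpha_s\,dW_s,\qquad t\in[0,T],
\]
which is \eqref{mkv}. The initial law and the bounds \eqref{mom} were obtained in Step 3, and \eqref{mom} implies the integrability required in Definition \ref{def}. This proves Theorem \ref{t1}. \qed

\section{Uniqueness: proof of Theorem \ref{t2}}\label{s3}

We use a standard a priori bound. Let $X$ be an It\^o process with the given initial law, whose drift and diffusion coefficients are bounded by $\mathbf c(1+|X_t|)$. Then
\begin{equation}\label{apriori}
 \EE\Big[\sup_{t\le T}|X_t|^2\Big]\le C,
\end{equation}
where $C$ depends only on $N$, $T$, $\mathbf c$ and the initial law. To see this, stop $X$ at $\tau_k:=\inf\{t\in[0,T]:|X_t|\ge k\}$, argue as in \eqref{bdg} with $p=2$, and let $k\to\infty$.

Let $\mu^1$ and $\mu^2$ be the flows of two weak solutions of \eqref{mkv}, and call the first solution $(X,W)$. It suffices to show that $\mu^1=\mu^2$, since both solutions then satisfy the same equation \eqref{lin}. By the Yamada-Watanabe theorem, either hypothesis of Theorem \ref{t2} gives uniqueness in law for \eqref{lin}.

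Let $v(t):=\|\mu^1_t-\mu^2_t\|_{\rm TV}\in[0,2]$. This is the supremum of $\int\phi\,d(\mu^1_t-\mu^2_t)$ over continuous $\phi$ with $|\phi|\le1$, so $v$ is lower semicontinuous and hence Borel. Define
\[
 \theta_t:=\sigma_1^{-1}(t,X_t)\big(B_1(t,X_t,\mu^2_t)-B_1(t,X_t,\mu^1_t)\big),\qquad
 \gamma_t:=\exp\Big(\int_0^t\theta_s\cdot dW_s-\frac12\int_0^t|\theta_s|^2ds\Big).
\]
By \eqref{ell} and \eqref{growth2},
\begin{equation}\label{theta}
 |\theta_t|\le\lambda^{-1}\mathbf c\,(1+|X_t|)\,v(t).
\end{equation}

We first check that the supermartingale $\gamma$ is a martingale. Since $\theta$ is bounded before $\tau_k$, the measure $\QQ_k:=\gamma_{\tau_k\wedge T}\,\PP$ is a probability that agrees with $\PP$ on $\F_0$. By Girsanov's theorem, the drift of $X$ under $\QQ_k$ is $B(t,X_t,\mu^2_t)$ before $\tau_k$ and $B(t,X_t,\mu^1_t)$ afterwards. Its diffusion coefficient is unchanged. So \eqref{apriori} holds under $\QQ_k$, uniformly in $k$, and
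\[
 \EE[\gamma_T]\ge\EE\big[\gamma_T\one_{\{\tau_k=\infty\}}\big]=\QQ_k(\tau_k=\infty)\ge1-Ck^{-2}.
\]
Hence $\EE[\gamma_T]=1$.

Under $\QQ:=\gamma_T\,\PP$, the process $X$ has the given initial law and solves \eqref{lin} with the flow $\mu^2$. By uniqueness in law, $X_t$ has law $\mu^2_t$ under $\QQ$, while it has law $\mu^1_t$ under $\PP$. By \eqref{apriori} and \eqref{theta}, $\theta\in L^2(dt\otimes\PP)$, so the stochastic integral in $\log\gamma_t$ has mean zero under $\PP$. Pinsker's inequality bounds the squared total variation distance by twice the relative entropy, and gives
\[
 v(t)^2\le\big\|\PP|_{\F_t}-\QQ|_{\F_t}\big\|_{\rm TV}^2\le2\,\EE[-\log\gamma_t]
 =\int_0^t\EE\big[|\theta_s|^2\big]\,ds\le C\int_0^tv(s)^2\,ds.
\]
By Gr\"onwall's lemma, $v$ vanishes on $[0,T]$. \qed

\end{document}
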